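\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newtheorem{exa}[teo]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Variation of the spectrum of normal operators,\\ residuals and submajorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $A$ and $B$ be normal operators with compact difference. We prove that the distances from the eigenvalues of $B$ to the spectrum of $A$ are submajorized by $8\,s(A-B)$, where $s(\cdot)$ denotes the singular values. Thus Kato's bound for these distances extends from self-adjoint to normal operators, with a universal constant, in every unitarily invariant norm. The main new case is the trace norm. The proof follows the singular values of a residual along a curve of Gaussian averages. For $n\times n$ normal matrices, the same curve gives Mirsky's inequality with constant $16$ if each eigenvalue of $A$ may be used twice, and a one-to-one matching of total length at most $(3+60\sqrt{\log n})\,\|A-B\|_1$. We also give a negative answer to a question of Zhang and Li on Hadamard products with matrices of rank two.
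\end{abstract}

\tableofcontents

\section{Introduction}

A basic task of perturbation theory is to locate the eigenvalues of an operator in terms of the spectrum of a nearby one. The same task appears in numerical analysis, when computed eigenvalues are certified by their residuals. For self-adjoint matrices the answer is vector valued: the differences between the ordered eigenvalues of $A$ and $B$ are submajorized by the singular values of $A-B$. This is Mirsky's inequality \cite{Mirsky}. Kato \cite{Kato} obtained an infinite dimensional version. It implies that, for self-adjoint $A$ and $B$ and $1\le p<\infty$,
\begin{equation}\label{eq kato}
\Big(\sum_j\dist(\beta_j,\sigma(A))^p\Big)^{1/p}\le C\,\|A-B\|_p
\end{equation}
with $C=1$. Here $\beta_j$ runs over the discrete eigenvalues of $B$, with multiplicity, and $\|\cdot\|_p$ is the Schatten norm.

\medskip\noindent
A series of works has extended Eq.~\eqref{eq kato} to normal operators under additional hypotheses. It holds when $p\ge2$ \cite{Bouldin}, when $A$ and $B$ are unitary \cite{BS}, when $A$ is self-adjoint \cite{BE}, when $A-B$ is also normal \cite{BD}, and when $\sigma(A)$ is convex \cite{Hans11}; see \cite{Hans13} for an overview. For $1<p<\infty$ and arbitrary normal operators it follows from the Lipschitz estimates of Kissin, Potapov, Shulman and Sukochev \cite{KPSS}, applied to the function $\dist(\cdot,\sigma(A))$. The constant obtained in this way is unbounded as $p\to1$, and it has to be, because Lipschitz functions need not preserve trace class perturbations \cite{Davies}. For $p=1$ this method gives only a weak type bound, by a theorem of Caspers, Sukochev and Zanin \cite{CSZ}. The following problem remains.

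\begin{quote}
{\it Does Eq.~\eqref{eq kato} hold for all pairs of normal operators when $p=1$? More generally, does it hold in every unitarily invariant norm, with one constant?}
\end{quote}

\noindent To our knowledge, no bound independent of the dimension was known for $p=1$, even for matrices.

\medskip\noindent
The problem is the one-sided form of Mirsky's question for normal matrices, which asks for a one-to-one pairing of the two spectra. A pairing with a universal constant exists for the Frobenius norm \cite{HW} and for the operator norm \cite{BDM,BDK}; see \cite{Tang,ZL} for recent accounts. For the trace norm, the best bound that we can extract from the literature is $O(\log n)\,\|A-B\|_1$. It follows from \cite{CSZ} and Kantorovich duality.

\medskip\noindent
We borrow the use of a smooth curve from the method that Massey, Stojanoff and Z\'arate \cite{MSZ} developed for Ritz values of self-adjoint matrices. They replace the comparison of eigenvalues by a singular value estimate for a matrix built from isometries. They then move that matrix along a curve generated by rotations, and add up singular value inequalities along the curve. Our estimate goes in the opposite direction. Our curve starts at a residual and averages it over the rotations generated by $A$ and by the approximate eigenvalues. Its singular values decay in the sense of submajorization, and we bound the residual from \emph{below} by adding up what is lost on the way.

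\medskip\noindent
This answers the problem affirmatively. For normal $A$ and $B$ with compact difference we prove that
\begin{equation}\label{eq intro1}
\big(\dist(\beta_j,\sigma(A))\big)_j\prec_w 8\,s(A-B)\,.
\end{equation}
The best constant in Eq.~\eqref{eq intro1} is at least $\pi/2$. For $n\times n$ normal matrices, with eigenvalues $\alpha_i$ and $\beta_j$, we also find a map $\phi$ that takes each value at most twice and satisfies
\begin{equation}\label{eq intro2}
\big(|\beta_j-\alpha_{\phi(j)}|\big)_j\prec_w16\,s(A-B)\,,
\end{equation}
and a permutation $\pi$ such that
\begin{equation}\label{eq intro3}
\sum_{j=1}^n|\beta_j-\alpha_{\pi(j)}|\le\big(3+60\sqrt{\log n}\,\big)\,\|A-B\|_1\,.
\end{equation}
We do not settle the one-to-one problem in the trace norm: we do not know whether $\sqrt{\log n}$ can be removed from Eq.~\eqref{eq intro3}. We do show that a factor of this order cannot be avoided when the distances carry weights. This answers a question of Zhang and Li \cite{ZL}.

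\medskip\noindent
Section \ref{sec prelim} fixes the notation. Section \ref{sec main} states the two main theorems, deduces Eqs.~\eqref{eq intro1} and \eqref{eq intro2}, and gives examples. Section \ref{sec proofs} constructs the curve and proves the main theorems. The standard facts that we use are listed in the Appendix (Section \ref{sec app}).

\section{Preliminaries}\label{sec prelim}

{\bf Notation and terminology}. Throughout, $\cH$ is a complex Hilbert space, $\I_k=\{1,\dots,k\}$, and $e_1,\dots,e_k$ is the canonical basis of $\C^k$. For a compact operator $Z$ we write $s(Z)=(s_1(Z),s_2(Z),\dots)$ for its singular values in non-increasing order. The operator, trace and Frobenius norms are $\|Z\|$, $\|Z\|_1$ and $\|Z\|_2$, so that $\|Z\|_2^2\le\|Z\|\,\|Z\|_1$.

\medskip\noindent
A normal operator $A$ on $\cH$ may be unbounded. Its spectrum is $\sigma(A)$ and its spectral measure is $E_A$. An operator $X:\C^k\to\cH$ is an isometry if its columns $Xe_j$ are orthonormal. Integrals $\int\cdots dz$ are taken over $\C$ with respect to area, and $\log$ is the natural logarithm.

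\begin{fed}
Let $x$ and $y$ be non-negative sequences, finite or infinite, with $y$ non-increasing. Finite sequences are padded with zeros. We write $x\prec_w y$, and say that $x$ is \emph{submajorized} by $y$, if
\[
\sum_{j\in J}x_j\le\sum_{i=1}^{|J|}y_i\qquad\text{for every finite set of indices } J\,.
\]
\end{fed}

\begin{rem}\label{rem norms}
If $x\prec_w c\,s(Z)$, then $\Phi(x)\le c\,\Phi(s(Z))$ for every symmetric norming function $\Phi$, by Ky Fan's dominance theorem \cite[Chapter IV]{Bhatia}. For infinite sequences, $\Phi$ is the supremum of its values on finite sections. Hence one submajorization relation gives an inequality in every unitarily invariant norm.
\end{rem}

\section{On residuals, spectral measures and matchings}\label{sec main}

We first state the two main theorems. We then apply the first of them to the variation of the spectrum.

\subsection{On the localization of approximate eigenvectors}

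\begin{fed}\label{def omega}
Let $A$ be a normal operator on $\cH$. Let $X:\C^k\to\cH$ be an isometry whose columns $x_j$ lie in the domain of $A$, and let $M=\diag(\beta_1,\dots,\beta_k)$ with $\beta_j\in\C$. The \emph{residual} is $R=AX-XM$. For $j\in\I_k$, we consider the probability measure $\mu_j=\langle E_A(\cdot)x_j,x_j\rangle$ and the \emph{localization radius}
\[
\omega_j=\sup_{r>0}\ r\,\mu_j\big(\{z:|z-\beta_j|\ge r\}\big)\,.
\]
\end{fed}

\noindent Since $\mu_j$ is carried by $\sigma(A)$, we have
\begin{equation}\label{eq dist omega}
\dist(\beta_j,\sigma(A))\le\omega_j\,.
\end{equation}
Theorems \ref{teo1} and \ref{teo2} are proved in Section \ref{sec proofs}.

\begin{teo}\label{teo1}
With the notation of Definition \ref{def omega},
\[
(\omega_j)_{j\in\I_k}\prec_w8\,s(AX-XM)\,.
\]
\end{teo}

\noindent Theorem \ref{teo1} does not prevent several $\beta_j$ from lying near the same eigenvalue of $A$. The next result takes multiplicities fully into account, at the price of a slowly growing factor.

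\begin{teo}\label{teo2}
Let $A$ and $B$ be $n\times n$ normal matrices with eigenvalues $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$. Then there is a permutation $\pi$ of $\I_n$ such that
\[
\sum_{j=1}^n|\beta_j-\alpha_{\pi(j)}|\le\big(3+60\sqrt{\log n}\,\big)\,\|A-B\|_1\,.
\]
\end{teo}

\subsection{An application: on the variation of the spectrum}

\begin{teo}\label{teo appl}
Let $A$ and $B=A+K$ be normal operators on $\cH$, with $K$ compact. Let $(\beta_j)_j$ be eigenvalues of $B$, each repeated at most according to its multiplicity.
\begin{enumerate}
\item We have that $\big(\dist(\beta_j,\sigma(A))\big)_j\prec_w8\,s(K)$. In particular, Eq.~\eqref{eq kato} holds with $C=8$ for every $1\le p<\infty$.
\item Assume that $\cH=\C^n$, and let $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$ be all the eigenvalues of $A$ and $B$. Then there is a map $\phi:\I_n\to\I_n$, taking each value at most twice, such that
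\[
\big(|\beta_j-\alpha_{\phi(j)}|\big)_{j\in\I_n}\prec_w16\,s(K)\,.
\]
\end{enumerate}
\end{teo}

\begin{proof}
Since $B$ is normal, any finite subfamily of $(\beta_j)_j$ has orthonormal eigenvectors $x_j$. For the corresponding $X$ and $M$ we have $AX-XM=-KX$, and $s_i(KX)\le s_i(K)$ for every $i$. Item 1 now follows from Theorem \ref{teo1}, Eq.~\eqref{eq dist omega} and Remark \ref{rem norms}.

For item 2, take $k=n$ and an orthonormal basis $u_1,\dots,u_n$ with $Au_i=\alpha_iu_i$. Let $r_j$ be the least $r\ge0$ such that $\mu_j(\{|z-\beta_j|\le r\})\ge\frac12$. If $r_j>0$, then $\mu_j(\{|z-\beta_j|\ge r_j\})\ge\frac12$. Hence $r_j\le2\,\omega_j$ in all cases. For $J\subseteq\I_n$ let
\[
N(J)=\{i\in\I_n:\ |\alpha_i-\beta_j|\le r_j\text{ for some }j\in J\}\,.
\]
By Bessel's inequality,
\[
\frac{|J|}2\le\sum_{i\in N(J)}\ \sum_{j\in J}|\langle x_j,u_i\rangle|^2\le|N(J)|\,.
\]
We apply Hall's theorem (Theorem \ref{teo match}) to two copies of each index $i$. It gives a map $\phi$, at most two-to-one, with $|\beta_j-\alpha_{\phi(j)}|\le r_j\le2\,\omega_j$. Theorem \ref{teo1} completes the proof.
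\end{proof}

\noindent The following examples show the limits of these results. The matrices in the first one are the standard test case for unitary spectral variation (see \cite{BDM}).

\begin{exa}\label{exa shift}
Let $n\ge2$. Let $Ae_j=Be_j=e_{j+1}$ for $j<n$, $Ae_n=e_1$ and $Be_n=-e_1$. Then $\|A-B\|_1=2$, and the eigenvalues of $A$ and $B$ are the $n$-th roots of $1$ and of $-1$. Hence
\[
\sum_{j=1}^n\dist(\beta_j,\sigma(A))=2n\sin\frac\pi{2n}\longrightarrow\pi\,.
\]
So the constant $8$ cannot be replaced by a number smaller than $\pi/2$.

The entries of the unit eigenvectors $u_i$ of $A$ and $x_j$ of $B$ have modulus $n^{-1/2}$. Therefore $|\alpha_i-\beta_j|\,|\langle x_j,u_i\rangle|=2/n$, and
\[
\sum_{j=1}^n\int|z-\beta_j|\,d\mu_j(z)=\frac2n\sum_{l=1}^n\frac1{\sin\frac{(2l-1)\pi}{2n}}\ge\frac2\pi\log n\,.
\]
Thus Theorem \ref{teo1} fails if $\omega_j$ is replaced by the mean distance to $\beta_j$. For the same reason, Theorem \ref{teo2} cannot be proved by transporting mass according to the weights $|\langle x_j,u_i\rangle|^2$.
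\end{exa}

\begin{exa}\label{exa li}
For a unitarily invariant norm $|||\cdot|||$, Li \cite{Li} conjectured that
\begin{align*}
\min_P|||P\circ G|||&\le c_1\,\|W^{-1}\|\ |||W\circ G|||\,,\\
\min_P|||P\circ G|||^2&\le c_2\,|||W\circ G|||\ |||W^{-1}\circ G^T|||
\end{align*}
for all square matrices $G$ and invertible $W$, with constants independent of the size. Here $P$ runs over the permutation matrices and $\circ$ is the entrywise product. The choice $G_{ij}=\alpha_i-\beta_j$, with $W$ unitary, gives Mirsky's question. For general $G$ the conjectures hold only for norms equivalent to the Frobenius norm (see \cite{ZL}). Zhang and Li \cite[Section 5]{ZL} ask whether they, or their version for unitary $W$, hold when $G$ has rank two. We show that all three fail for the trace norm.

Let $N\ge2$ and $n=2^N$. Let $\alpha_1,\dots,\alpha_n$ be the numbers $\sum_{l=1}^N9\,\epsilon_l10^{-l}$ with $\epsilon_l\in\{0,1\}$. For $0\le m<N$ there are $2^m$ intervals of level $m$, namely
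\[
I=[c,c+\ell]\,,\qquad c=\sum_{l\le m}9\,\epsilon_l10^{-l}\,,\quad\ell=10^{-m}\,.
\]
Such an interval contains $q=2^{N-m-1}$ of the points in its first tenth, $q$ in its last tenth, and no others. The points outside $I$ form groups of $2^aq$ points, $1\le a\le m$, at distance at least $0.8\cdot10^a\ell$ from $I$. Hence $h(z)=\sum_i(z-\alpha_i)^{-1}$ satisfies
\[
h(c+0.2\,\ell)\ge\frac q\ell\Big(5-\frac{10}7-\frac5{16}\Big)>0\,,
\]
and in the same way $h(c+0.8\,\ell)<0$. So $h$ has a zero $\beta_I$ between these two points, and $d_I:=\min_i|\alpha_i-\beta_I|\ge\ell/10$. This gives $n-1$ distinct zeros.

Put $\kappa_I^2=\frac1n\sum_i(\alpha_i-\beta_I)^{-2}$, with $\kappa_I>0$. We define $n-1$ columns of $W$ and $G$ by
\[
W_{iI}=\frac1{\sqrt n\,\kappa_I\,(\alpha_i-\beta_I)}\,,\qquad G_{iI}=d_I\,\kappa_I^2\,(\alpha_i-\beta_I)\,.
\]
The last column of $W$ has all entries equal to $n^{-1/2}$, and the last column of $G$ is zero. Then $G$ has rank two. Since $h(\beta_I)=0$, partial fractions show that $W$ is a real orthogonal matrix.

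Let $\Omega=\sum_Id_I^2\kappa_I^2$. The matrix $W\circ G$ has rank one, with entries $d_I\kappa_I/\sqrt n$ outside its last column. Therefore
\[
\|W\circ G\|_1=\|W^{-1}\circ G^T\|_1=\sqrt\Omega\,,\qquad\text{while}\qquad\min_P\|P\circ G\|_1\ge\Omega\,.
\]
The $2q$ points of $I$ lie within $\ell$ of $\beta_I$, so $d_I^2\kappa_I^2\ge2^{-m}/100$. Hence $\Omega\ge N/100$, and the ratio $\Omega/\sqrt\Omega$ is at least $\frac1{10}\sqrt{\log_2n}$.
\end{exa}

\section{Proof of the main results}\label{sec proofs}

Both proofs use the same curve. The first deletes the columns of the curve one at a time. The second uses the fact that, when the trace norm decreases little, the curve is almost symmetric.

\subsection{Proof of Theorem \ref{teo1}}\label{sec proof1}

We keep the notation of Definition \ref{def omega}. For $Z:\C^k\to\cH$ and $t\ge0$, we define $\cP_t(Z)$ by
\[
\cP_t(Z)\,e_j=e^{-t|A-\beta_j|^2}Ze_j\,,\qquad j\in\I_k\,.
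\]
Then $\cP_{t+h}=\cP_h\cP_t$, and $\cP_t(ZQ)=\cP_t(Z)\,Q$ for every diagonal matrix $Q$. Our curve is
\begin{equation}\label{eq curve}
\gamma(t)=\cP_t(R)\,,\qquad\text{that is,}\qquad\gamma(t)e_j=(A-\beta_j)\,e^{-t|A-\beta_j|^2}x_j\,.
\end{equation}
We control it by averaging over unitary groups, a device of Bhatia, Davis and McIntosh \cite{BDM}.

\begin{pro}\label{pro curve}
For every $t>0$ and every $Z:\C^k\to\cH$,
\[
s(\cP_t(Z))\prec_w s(Z)\qquad\text{and}\qquad\|\gamma(t)\|\le\frac{\sqrt\pi}{2\sqrt t}\,.
\]
\end{pro}

\begin{proof}
Let $g$ be a complex random variable with density $\frac1{4\pi}e^{-|g|^2/4}$. Then $\E|g|=\sqrt\pi$, and for $z\in\C$,
\[
e^{-|z|^2}=\E\,e^{i\re(\bar gz)}\,,\qquad z\,e^{-|z|^2}=-\frac i2\,\E\big[g\,e^{i\re(\bar gz)}\big]\,.
\]
The second identity follows from the first by applying $\partial/\partial\bar z$. Consider the unitaries $U_g=e^{i\sqrt t\re(\bar gA)}$ and $V_g=e^{-i\sqrt t\re(\bar gM)}$. We apply the two identities to $\sqrt t\,(A-\beta_j)$, column by column. By the spectral theorem and Fubini's theorem,
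\[
\cP_t(Z)=\E\,[U_gZV_g]\,,\qquad\gamma(t)=-\frac i{2\sqrt t}\,\E\,[g\,U_gXV_g]\,.
\]
The first claim follows from item 2 of Theorem \ref{teo sv}. The second follows from $\|X\|=1$.
\end{proof}

\noindent Deleting a column lowers the trace norm by an amount that is large when the operator norm is small.

\begin{lem}\label{lem delete}
Let $Z:\C^k\to\cH$ satisfy $\|Z\|\le c$, with $c>0$. Let $Z'$ be obtained from $Z$ by replacing its $j$-th column by zero. Then
\[
\|Z\|_1-\|Z'\|_1\ge\frac{\|Ze_j\|^2}{2c}\,.
\]
\end{lem}

\begin{proof}
By item 1 of Theorem \ref{teo sv}, $s_i(Z')\le s_i(Z)\le c$ for every $i$. Hence
\[
s_i(Z)-s_i(Z')\ge\frac{s_i(Z)^2-s_i(Z')^2}{2c}\,.
\]
We sum over $i$ and use that $\|Z\|_2^2-\|Z'\|_2^2=\|Ze_j\|^2$.
\end{proof}

\noindent We now move along $\gamma$ and delete each column at a time of our choice. The telescoping below is in the spirit of the Bellman function proofs of Carleson embedding theorems \cite{NTV}.

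\begin{pro}\label{pro telescope}
Let $m_j=\sup_{t>0}\sqrt t\,\|\gamma(t)e_j\|^2$ for $j\in\I_k$. Then
\[
\sum_{j=1}^km_j\le\sqrt\pi\,\|R\|_1\,.
\]
\end{pro}

\begin{proof}
Fix arbitrary times $t_1,\dots,t_k>0$. After relabeling the columns, we may assume that $t_1\le\dots\le t_k$. Put $t_0=0$. Let $Q_j$ be the orthogonal projection onto the span of $e_j,\dots,e_k$, and let $Q_{k+1}=0$.

Since $\gamma(t_j)Q_j=\cP_{t_j-t_{j-1}}(\gamma(t_{j-1})Q_j)$, Proposition \ref{pro curve} gives
\[
\|\gamma(t_j)Q_j\|_1\le\|\gamma(t_{j-1})Q_j\|_1\qquad\text{and}\qquad\|\gamma(t_j)Q_j\|\le\frac{\sqrt\pi}{2\sqrt{t_j}}\,.
\]
Lemma \ref{lem delete}, applied to $Z=\gamma(t_j)Q_j$, then shows that
\[
\frac{\sqrt{t_j}}{\sqrt\pi}\,\|\gamma(t_j)e_j\|^2\le\|\gamma(t_{j-1})Q_j\|_1-\|\gamma(t_j)Q_{j+1}\|_1\,.
\]
The right-hand sides add up to $\|\gamma(0)\|_1=\|R\|_1$. The times were arbitrary, so we may take the supremum over each $t_j$ separately.
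\end{proof}

\noindent We can now prove the first main result, which we state again.

\medskip\noindent
{\bf Theorem \ref{teo1}.} With the notation of Definition \ref{def omega}, $(\omega_j)_{j\in\I_k}\prec_w8\,s(R)$.

\begin{proof}
Fix $j\in\I_k$ and $r>0$, and let $T=1/(2r^2)$. By Eq.~\eqref{eq curve},
\begin{align*}
\int_0^T\|\gamma(t)e_j\|^2\,dt&=\frac12\int\big(1-e^{-2T|z-\beta_j|^2}\big)\,d\mu_j(z)\\
&\ge\frac{1-e^{-1}}2\ \mu_j\big(\{|z-\beta_j|\ge r\}\big)\,.
\end{align*}
The left-hand side is at most $\int_0^Tm_j\,t^{-1/2}\,dt=\sqrt2\,m_j/r$. Taking the supremum over $r$, we get $\omega_j\le\frac{2\sqrt2}{1-e^{-1}}\,m_j$. By Proposition \ref{pro telescope},
\begin{equation}\label{eq trace}
\sum_{j=1}^k\omega_j\le\frac{2\sqrt{2\pi}}{1-e^{-1}}\,\|R\|_1\le8\,\|R\|_1\,.
\end{equation}

Now let $J\subseteq\I_k$ be non-empty. We apply Eq.~\eqref{eq trace} to the vectors $x_j$ and the numbers $\beta_j$ with $j\in J$. The radii $\omega_j$ do not change. The new residual $R_J$ consists of $|J|$ columns of $R$, so it has rank at most $|J|$ and $s_i(R_J)\le s_i(R)$. Therefore
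\[
\sum_{j\in J}\omega_j\le8\,\|R_J\|_1\le8\sum_{i=1}^{|J|}s_i(R)\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{teo2}}\label{sec proof2}

After a unitary change of basis, we may assume that $B=\diag(\beta_1,\dots,\beta_n)$. We use the curve of Section \ref{sec proof1} with $X=I$ and $M=B$, so that $R=A-B$. Let $u_1,\dots,u_n$ be an orthonormal basis with $Au_i=\alpha_iu_i$. We write
\[
Z_{ij}=\langle Ze_j,u_i\rangle\,,\qquad p_{ij}=|\langle e_j,u_i\rangle|^2\,,\qquad\rho_{ij}=|\alpha_i-\beta_j|\,.
\]
The matrix $(p_{ij})$ is doubly stochastic, and
\begin{equation}\label{eq entries}
|\gamma(t)_{ij}|^2=p_{ij}\,\rho_{ij}^2\,e^{-2t\rho_{ij}^2}\,.
\end{equation}
Let $\tau=\|A-B\|_1$, which we may assume to be positive, and let $\Theta(t)=\|\gamma(t)\|_1$. By Proposition \ref{pro curve}, $\Theta$ is non-increasing, $\Theta(0)=\tau$, and
\begin{equation}\label{eq sizes}
\|\gamma(t)\|\le t^{-1/2}\,,\qquad\|\gamma(t)\|_2^2\le\tau\,t^{-1/2}\,.
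\end{equation}
For a Lipschitz function $f:\C\to\R$, we set
\[
L_t(f)=\sum_{i,j}|\gamma(t)_{ij}|^2\,\big(f(\alpha_i)-f(\beta_j)\big)\,.
\]
Integrating Eq.~\eqref{eq entries} in $t$, we obtain
\begin{equation}\label{eq flux}
\tr f(A)-\tr f(B)=\sum_{i,j}p_{ij}\big(f(\alpha_i)-f(\beta_j)\big)=2\int_0^\infty L_t(f)\,dt\,.
\end{equation}

\medskip\noindent
For $h>0$, let $\varphi_h(z)=(4h/\pi)^{1/2}e^{-2h|z|^2}$. Then $\varphi_h^2$ is a Gaussian probability density, and
\begin{gather}
\int|z|^2\varphi_h(z)^2\,dz=\frac1{4h}\,,\qquad\varphi_h^2*\varphi_h^2=\varphi_{h/2}^2\,,\label{eq gauss1}\\
\int\varphi_h(\alpha-z)\,\varphi_h(\beta-z)\,dz=e^{-h|\alpha-\beta|^2}\,.\label{eq gauss2}
\end{gather}
We write $f_h=f*\varphi_h^2$, and for $z,w\in\C$,
\begin{equation}\label{eq F}
F_{t,h}(z,w)=\Big(\sum_{i,j}|\gamma(t)_{ij}|^2\,\varphi_h(\alpha_i-z)^2\,\varphi_h(\beta_j-w)^2\Big)^{1/2}\,.
\end{equation}
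The next lemma bounds $L_t$ by the loss of trace norm along the curve.

\begin{lem}\label{lem sym}
Let $t,h>0$ and $\delta=\Theta(t)-\Theta(t+h)$. For every Lipschitz function $g:\C\to\R$,
\[
|L_t(g_h)|^2\le8\,t^{-1/2}\,\delta\iint|g(z)-g(w)|^2\,F_{t,h}(z,w)^2\,dz\,dw\,.
\]
\end{lem}

\begin{proof}
Let $Z=\gamma(t)$, $F=F_{t,h}$, $a_z=\varphi_h(A-z)$ and $b_z=\varphi_h(B-z)$. The matrices $a_z$ and $b_z$ are positive, and $F(z,w)=\|a_zZb_w\|_2$. By Eq.~\eqref{eq gauss2},
\[
\int a_z^2\,dz=\int b_z^2\,dz=I\,,\qquad\int a_zZb_z\,dz=\gamma(t+h)\,.
\]
Write $Z=UP$ and $\gamma(t+h)=V\,|\gamma(t+h)|$, where $U$ and $V$ are unitary and $P=|Z|$. Expanding the square, we get
\[
\int\big\|(a_zU-Vb_z)P^{1/2}\big\|_2^2\,dz=2\tr P-2\re\int\tr(V^*a_zZb_z)\,dz=2\delta\,.
\]
We multiply on the right by $P^{1/2}b_w$ and integrate in $w$. Since $\int b_w^2\,dw=I$ and $\|P\|\le t^{-1/2}$,
\[
\iint\|a_zZb_w-Vb_zPb_w\|_2^2\,dz\,dw\le2\,t^{-1/2}\delta\,.
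\]
Hence $F$ is within $(2t^{-1/2}\delta)^{1/2}$, in $L^2(\C^2)$, of the function $\|b_zPb_w\|_2$. That function is symmetric in $z$ and $w$, because $P=P^*$. So, with $\widetilde F(z,w)=F(w,z)$,
\[
\|F-\widetilde F\|_{L^2}^2\le8\,t^{-1/2}\delta\,.
\]
Now let $\Delta(z,w)=g(z)-g(w)$, which is antisymmetric. By Eq.~\eqref{eq F},
\[
L_t(g_h)=\iint\Delta\,F^2=\frac12\iint\Delta\,(F+\widetilde F)\,(F-\widetilde F)\,.
\]
Since $\|\Delta\widetilde F\|_{L^2}=\|\Delta F\|_{L^2}$, the Cauchy--Schwarz inequality gives $|L_t(g_h)|\le\|\Delta F\|_{L^2}\,\|F-\widetilde F\|_{L^2}$.
\end{proof}

\begin{pro}\label{pro slice}
Let $f:\C\to\R$ be $1$-Lipschitz, and let $\delta_m(t)=\Theta(t)-\Theta(t+2^mt)$. For every $t>0$,
\[
|L_t(f)|\le\frac4t\sum_{m\ge0}2^{-m/2}\sqrt{\tau\,\delta_m(t)}\,.
\]
\end{pro}

\begin{proof}
By Eq.~\eqref{eq gauss1}, $|f-f_h|\le1/(2\sqrt h)$ everywhere. Hence
\[
f=f_t+\sum_{m\ge1}\big(f_{2^mt}-f_{2^{m-1}t}\big)\,,
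\]
with uniform convergence. We estimate $L_t$ on each term.

For the first term we use Lemma \ref{lem sym} with $g=f$ and $h=t$. By Eq.~\eqref{eq entries}, $|\gamma(t)_{ij}|^2\rho_{ij}^2\le\frac1{et}\,|\gamma(t/2)_{ij}|^2$. Together with Eqs.~\eqref{eq sizes} and \eqref{eq gauss1}, this gives
\[
\iint|z-w|^2F_{t,t}^2=\sum_{i,j}|\gamma(t)_{ij}|^2\Big(\rho_{ij}^2+\frac1{2t}\Big)\le\Big(\frac{\sqrt2}e+\frac12\Big)\frac\tau{t^{3/2}}\le\frac{2\tau}{t^{3/2}}\,.
\]
Therefore $|L_t(f_t)|\le\frac4t\sqrt{\tau\,\delta_0(t)}$.

For $m\ge1$, let $h=2^mt$ and $g=f-f_h$. By Eq.~\eqref{eq gauss1}, $g_h=f_h-f_{h/2}$. Moreover, $|g(z)-g(w)|^2\le1/h$ and $\iint F_{t,h}^2=\|\gamma(t)\|_2^2\le\tau\,t^{-1/2}$. Lemma \ref{lem sym} gives
\[
|L_t(f_h-f_{h/2})|\le\frac{\sqrt8}t\,2^{-m/2}\sqrt{\tau\,\delta_m(t)}\,.\qedhere
\]
\end{proof}

\noindent We can now prove the second main result, which we state again.

\medskip\noindent
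{\bf Theorem \ref{teo2}.} There is a permutation $\pi$ of $\I_n$ such that
\[
\sum_{j=1}^n|\beta_j-\alpha_{\pi(j)}|\le\big(3+60\sqrt{\log n}\,\big)\,\tau\,.
\]

\begin{proof}
By item 2 of Theorem \ref{teo match}, it is enough to bound the quantity in Eq.~\eqref{eq flux} for a $1$-Lipschitz function $f$. We split the integral at $t_0=\tau^{-2}$ and $t_1=n^2\tau^{-2}$.

For the outer ranges we use Eq.~\eqref{eq entries} and the bound $\rho\,e^{-2t\rho^2}\le1/(2\sqrt t)$. Since $\sum p_{ij}\rho_{ij}^2=\|A-B\|_2^2\le\tau^2$ and $\sum p_{ij}=n$,
\begin{gather*}
2\int_0^{t_0}|L_t(f)|\,dt\le\int_0^{t_0}\frac{\tau^2}{\sqrt t}\,dt=2\tau\,,\\
2\int_{t_1}^\infty|L_t(f)|\,dt\le\sum_{i,j}p_{ij}\,\rho_{ij}\,e^{-2t_1\rho_{ij}^2}\le\frac n{2\sqrt{t_1}}=\frac\tau2\,.
\end{gather*}

In the middle range the losses of trace norm telescope. With $q=1+2^m$, and because $0\le\Theta\le\tau$,
\[
\int_{t_0}^{t_1}\delta_m(t)\,\frac{dt}t=\int_{t_0}^{qt_0}\Theta(t)\,\frac{dt}t-\int_{t_1}^{qt_1}\Theta(t)\,\frac{dt}t\le\tau\,(m+1)\log2\,.
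\]
Also $\int_{t_0}^{t_1}dt/t=2\log n$. By Proposition \ref{pro slice} and the Cauchy--Schwarz inequality,
\[
2\int_{t_0}^{t_1}|L_t(f)|\,dt\le8\,\tau\sqrt{2\log2}\,\sqrt{\log n}\ \sum_{m\ge0}2^{-m/2}\sqrt{m+1}\,.
\]
By Cauchy--Schwarz again, the last sum is at most $(1-2^{-1/2})^{-3/2}<6.31$. Since $8\sqrt{2\log2}<9.42$, the middle range contributes at most $60\,\tau\sqrt{\log n}$. Adding the three contributions proves the theorem.
\end{proof}

\begin{rem}[Final comments]
The two proofs use the decay of the trace norm differently. In Theorem \ref{teo1} each column is deleted once, and the resulting loss is proportional to its localization radius. No dependence on the dimension appears. In Theorem \ref{teo2} the loss controls only the \emph{square} of the contribution of each scale, and about $\log n$ scales are relevant. This is the only source of the factor $\sqrt{\log n}$. Example \ref{exa li} shows that such a factor is needed for weighted distances, but it says nothing about the distances $|\alpha_i-\beta_j|$ themselves. Whether Theorem \ref{teo2} holds with a universal constant remains open.
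\end{rem}

\section{Appendix}\label{sec app}

We list the standard results used above.

\subsection{Singular values}

\begin{teo}\label{teo sv}
Let $Z:\C^k\to\cH$ be a linear operator.
\begin{enumerate}
\item If $V$ and $W$ are contractions, then $s_i(VZW)\le s_i(Z)$ for every $i$.
\item If $g\mapsto Z_g$ is a continuous family of such operators, integrable with respect to a probability measure, then $s(\E\,Z_g)\prec_w\E\,s(Z_g)$.
\end{enumerate}
\end{teo}

\noindent Item 1 follows from the min-max principle. Item 2 holds because $Z\mapsto\sum_{i\le l}s_i(Z)$ is a norm for each $l$; see \cite[Chapters III and IV]{Bhatia}. It is the form, for averages, of the inequality for curves in \cite[Proposition 4.1]{MSZ}.

\subsection{Matchings}

\begin{teo}\label{teo match}
\begin{enumerate}
\item {\rm(Hall)} Let $S_1,\dots,S_n$ be finite sets such that $|\bigcup_{j\in J}S_j|\ge|J|$ for every $J\subseteq\I_n$. Then there are distinct elements $s_j\in S_j$, $j\in\I_n$.
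\item {\rm(Kantorovich--Rubinstein)} For complex numbers $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$,
\[
\min_\pi\sum_{j=1}^n|\beta_j-\alpha_{\pi(j)}|=\sup_f\ \sum_{j=1}^n\big(f(\alpha_j)-f(\beta_j)\big)\,,
\]
where $\pi$ runs over the permutations of $\I_n$ and $f$ over the $1$-Lipschitz functions $\C\to\R$.
\end{enumerate}
\end{teo}

\noindent For item 1 see \cite[Chapter II]{Bhatia}. Item 2 is \cite[Theorem 1.14]{Villani}, combined with Birkhoff's theorem on doubly stochastic matrices.

{\small
\begin{thebibliography}{99}

\bibitem{Bhatia} R. Bhatia, Matrix analysis, Springer, New York, 1997.

\bibitem{BD} R. Bhatia, C. Davis, Perturbation of extended enumerations of eigenvalues. Acta Sci. Math. (Szeged) 65 (1999), 277--286.

\bibitem{BDK} R. Bhatia, C. Davis, P. Koosis, An extremal problem in Fourier analysis with applications to operator theory. J. Funct. Anal. 82 (1989), 138--150.

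\bibitem{BDM} R. Bhatia, C. Davis, A. McIntosh, Perturbation of spectral subspaces and solution of linear operator equations. Linear Algebra Appl. 52/53 (1983), 45--67.

\bibitem{BE} R. Bhatia, L. Elsner, The Hoffman--Wielandt inequality in infinite dimensions. Proc. Indian Acad. Sci. Math. Sci. 104 (1994), 483--494.

\bibitem{BS} R. Bhatia, K.B. Sinha, A unitary analogue of Kato's theorem on variation of discrete spectra. Lett. Math. Phys. 15 (1988), 201--204.

\bibitem{Bouldin} R. Bouldin, Best approximation of a normal operator in the Schatten $p$-norm. Proc. Amer. Math. Soc. 80 (1980), 277--282.

\bibitem{CSZ} M. Caspers, F. Sukochev, D. Zanin, Weak type operator Lipschitz and commutator estimates for commuting tuples. Ann. Inst. Fourier 68 (2018), 1643--1669.

\bibitem{Davies} E.B. Davies, Lipschitz continuity of functions of operators in the Schatten classes. J. London Math. Soc. 37 (1988), 148--157.

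\bibitem{Hans11} M. Hansmann, An eigenvalue estimate and its application to non-selfadjoint Jacobi and Schr\"odinger operators. Lett. Math. Phys. 98 (2011), 79--95.

\bibitem{Hans13} M. Hansmann, Variation of discrete spectra for non-selfadjoint perturbations of selfadjoint operators. Integral Equations Operator Theory 76 (2013), 163--178.

\bibitem{HW} A.J. Hoffman, H.W. Wielandt, The variation of the spectrum of a normal matrix. Duke Math. J. 20 (1953), 37--39.

\bibitem{Kato} T. Kato, Variation of discrete spectra. Comm. Math. Phys. 111 (1987), 501--504.

\bibitem{KPSS} E. Kissin, D. Potapov, V. Shulman, F. Sukochev, Operator smoothness in Schatten norms for functions of several variables: Lipschitz conditions, differentiability and unbounded derivations. Proc. London Math. Soc. 105 (2012), 661--702.

\bibitem{Li} R.-C. Li, Spectral variations and Hadamard products: some problems. Linear Algebra Appl. 278 (1998), 317--326.

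\bibitem{MSZ} P. Massey, D. Stojanoff, S. Z\'arate, Absolute variation of Ritz values, principal angles and spectral spread. arXiv preprint, December 2020.

\bibitem{Mirsky} L. Mirsky, Symmetric gauge functions and unitarily invariant norms. Quart. J. Math. Oxford 11 (1960), 50--59.

\bibitem{NTV} F. Nazarov, S. Treil, A. Volberg, The Bellman functions and two-weight inequalities for Haar multipliers. J. Amer. Math. Soc. 12 (1999), 909--928.

\bibitem{Tang} Q. Tang, A truncated singular-value bound for spectral variation of normal matrices. arXiv:2609.09177 (2026).

\bibitem{Villani} C. Villani, Topics in optimal transportation, American Mathematical Society, Providence, 2003.

\bibitem{ZL} L.-H. Zhang, R.-C. Li, On a conjecture related to eigenvalue perturbations. arXiv:2609.25552 (2026).

\end{thebibliography}}

\end{document}
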